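\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{note}[thm]{Notation}

\newcommand{\la}{\lambda}
\newcommand{\C}{\mathbb C}
\newcommand{\Pj}{\mathbb P}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Bif}{Bif}

\title[Bifurcations near a Latt\`es example]
{A short proof that the bifurcation locus has full dimension near a Latt\`es example}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Berteloot and Bianchi that the
bifurcation locus has maximal Hausdorff dimension near an isolated Latt\`es
example of $\Pj^k$. It uses only repellers coming from the affine model of the
Latt\`es example, and no Misiurewicz parameters.
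\end{abstract}

\maketitle

\section{Introduction}

\emph{Latt\`es examples} are the endomorphisms of $\Pj^k$ obtained as quotients
of similarities. Precisely, a map $f$ of algebraic degree $d\ge2$ is one of them
when there is a commutative square
\[
\begin{CD}
\C^k @>A>> \C^k\\
@V\sigma VV @VV\sigma V\\
\Pj^k @>f>> \Pj^k
\end{CD}
\]
with $A(z)=\sqrt d\,Uz+b$, $U$ unitary, and $\sigma$ a ramified covering whose
fibres are the orbits of a complex crystallographic group. The translations in
this group form a cocompact lattice $\Lambda$, so $\sigma$ is
$\Lambda$-periodic. These maps can be recognized from the sum $L(f)$ of the
Lyapunov exponents of the measure of maximal entropy. In the next statement the
inequality is due to Briend and Duval \cite{BD1}. The case of equality is due to
Zdunik \cite{Zd} for $k=1$, and to Berteloot, Dupont and Loeb \cite{BL,BDu,Du}
in general.

\begin{thm}\label{thLat}
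Every endomorphism $f$ of $\Pj^k$ of degree $d\ge2$ satisfies
$L(f)\ge\frac k2\log d$. Equality holds if and only if $f$ is a Latt\`es example.
\end{thm}

Let $F(\la,z)=(\la,f_\la(z))$ be a \emph{holomorphic family} of endomorphisms of
$\Pj^k$ of degree $d$, with $\la$ in the unit disc $D$. The function
$L(\la):=L(f_\la)$ is subharmonic, and the \emph{bifurcation locus} $\Bif(F)$ is
the support of $dd^cL$. This definition agrees with the classical one for $k=1$
by work of DeMarco \cite{dM}. Its dynamical meaning for all $k$ was established
by Berteloot, Bianchi and Dupont \cite{BBD}.

In dimension one the size of bifurcation loci is well understood. Shishikura
\cite{Sh} proved that the boundary of the Mandelbrot set has dimension two, by
transferring the dimension of hyperbolic sets to the parameter plane. McMullen
\cite{McM} extended this to every non-empty bifurcation locus, and Gauthier
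\cite{Ga} treated the support of the bifurcation measure. Recently Bianchi and He
\cite{BH} computed the local dimension of the measure $dd^cL$ itself. All these
results concern $k=1$. Our purpose is to give a short proof of the following
theorem of Berteloot and Bianchi \cite{BeBi}, which holds for every $k$.

\begin{thm}\label{thMain}
Let $F:D\times\Pj^k\to D\times\Pj^k$ be a holomorphic family of endomorphisms of
degree $d\ge2$. Assume that $f_0$ is a Latt\`es example and that there are
parameters $\la$ arbitrarily close to $0$ for which $f_\la$ is not. Then
$\dim_H\Bif(F)=2$.
\end{thm}

The proof in \cite{BeBi} first moves from $0$ to a Misiurewicz parameter, using
the density theorem of \cite{BBD}. The dynamics there need not be conformal, and
most of the work goes into building a large repeller for it. This requires the
natural extension, mixing, the linearization along orbits of \cite{BDM}, and
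distortion estimates for the inverse branches.

We build the repeller at $0$ instead, where the inverse branches are explicit
similarities. Its points move along holomorphic graphs. At $\la=0$ the repeller is
far from the postcritical set, so one has to explain why they ever meet. The
reason is that a single graph avoiding the postcritical set would make $L$
harmonic. Hence \emph{every} graph meets it. A comparison of Monge--Amp\`ere
masses shows that each meeting takes place above $\Bif(F)$, and a dimension count
ends the proof. Apart from Theorem~\ref{thLat}, we use from dynamics only the
standard facts recalled at the beginning of Section~\ref{secGraphs}.

Several ideas are borrowed. Intersecting a Cantor set of graphs with a
postcritical hypersurface, at the cost of $2k-2$ dimensions, is the form given in
\cite{BeBi} to Shishikura's method. Dujardin \cite{Duj} pointed out that Latt\`es
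examples of $\Pj^2$ carry repellers of almost full dimension, and Biebler
\cite{Bie} used their inverse branches to produce open sets of bifurcations.
Lemma~\ref{lemGraph} is contained in \cite[Propositions 2.2 and 3.5]{BBD}.
Proposition~\ref{propBif} is a variant of the bifurcation criteria of
\cite{BBD,Duj}, and its rescaling step comes from \cite{BBD}. We prove both
statements directly.

\begin{note}
We write $D_r=rD$, and $B$ is the open unit ball of $\C^k$. The projection
$D\times\Pj^k\to D$ is $\pi$, and $\omega$ is the Fubini--Study form. The measure
of maximal entropy of $f_\la$ is $\mu_\la$. The critical hypersurface of $F$ is
$C$, and $P:=\bigcup_{N\ge1}F^N(C)$ is the postcritical set; no closure is taken.
Since $F$ is finite, each $F^N(C)$ is a hypersurface. It contains no fibre of
$\pi$.
\end{note}

\section{Graphs avoiding the postcritical set}\label{secGraphs}

We first recall the facts we need; see \cite{DS} for background. Lift the maps
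$f_\la$ to homogeneous polynomial maps $\hat f_\la$ of $\C^{k+1}$ depending
holomorphically on $\la$. The Green function
$G(\la,x)=\lim_n d^{-n}\log\|\hat f_\la^n(x)\|$ satisfies
$G(\la,\hat f_\la(x))=d\,G(\la,x)$. It has the form $\log\|x\|+g(\la,[x])$ with
$g$ continuous on $D\times\Pj^k$. The Green current $T=\omega+dd^cg$ is the limit
of the smooth forms $d^{-n}(F^n)^*\omega$, with locally uniform convergence of
potentials, and $F^*T=d\,T$. The same holds for its restriction $T_\la$ to a fibre
and the map $f_\la$.

Preimages equidistribute \cite{BD2,DS}:
\begin{equation}\label{equi}
d^{-kn}\sum_{f_\la^n(z)=y}\delta_z\longrightarrow\mu_\la
\qquad\text{whenever }(\la,y)\notin P .
\end{equation}
We also use two formulas from Bassanelli and Berteloot
\cite[\S\S1.4--1.5 and \S4]{BaBe}:
\begin{gather}
L(\la)+\log d=\int_{\Pj^k}
\Big(\log|\det D\hat f_\la(x)|-(k+1)(d-1)\,G(\la,x)\Big)\,d\mu_\la([x]),
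\label{forL}\\
dd^cL=\pi_*\big(T^k\wedge[C]\big),\label{forBB}
\end{gather}
where $C$ is counted with multiplicity. We have $[F^N(C)]\le(F^N)_*[C]$,
$\pi\circ F=\pi$ and $F^*T=d\,T$. So the projection formula and \eqref{forBB} give
\begin{equation}\label{forPC}
\pi_*\big(T^k\wedge[F^N(C)]\big)\le d^{kN}\,dd^cL\qquad(N\ge1).
\end{equation}

\begin{lem}\label{lemGraph}
Let $\Delta\subset D$ be a disc. If the graph of a holomorphic map
$\gamma:\Delta\to\Pj^k$ is disjoint from $P$, then $L$ is harmonic on $\Delta$.
\end{lem}

\begin{proof}
The assertion is local. We may thus assume that $\Delta\Subset D$ and that
$\gamma$ has a holomorphic lift $\hat\gamma$ to $\C^{k+1}\setminus\{0\}$ with
$|G(\la,\hat\gamma(\la))|\le K$ for some $K$. The map $F^n$ is unramified above
the graph of $\gamma$, so the preimage of this graph consists of $d^{kn}$ graphs
over $\Delta$. Lift each of them to a holomorphic map $\eta$ with
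$\hat f_\la^n(\eta(\la))=\hat\gamma(\la)$; this only requires a $d^n$-th root of a
non-vanishing function. For $n\ge1$ these maps satisfy
\[
|G(\la,\eta(\la))|\le Kd^{-n}
\quad\text{and}\quad
\det D\hat f_\la(\eta(\la))\ne0\qquad(\la\in\Delta).
\]
By the first property they all take values in one compact subset of
$\C^{k+1}\setminus\{0\}$. By Montel's theorem they lie in one compact set of
holomorphic maps. Let $\M_n$ be the uniform probability measure on the $d^{kn}$
maps $\eta$, and let $\M$ be a weak limit of a subsequence of $(\M_n)$.

If $\eta$ is in the support of $\M$, then $G(\la,\eta(\la))\equiv0$. Moreover, by
Hurwitz's theorem, $h_\eta(\la):=\log|\det D\hat f_\la(\eta(\la))|$ is harmonic or
identically $-\infty$. For each $\la$, the image of $\M$ under
$\eta\mapsto[\eta(\la)]$ is $\mu_\la$, by \eqref{equi}. Hence \eqref{forL} becomes
\[
L(\la)+\log d=\int h_\eta(\la)\,d\M(\eta).
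\]
The functions $h_\eta$ are uniformly bounded above and have the mean value
property. By Fubini's theorem the subharmonic function $L$ has it too, so $L$ is
harmonic.
\end{proof}

\section{A lamination obtained by perturbing a Latt\`es example}\label{secLam}

In this section $f_0$ is a Latt\`es example, and $A$, $U$, $\sigma$, $\Lambda$ are
as in the introduction. We begin by choosing a chart. The expression of
$\sigma^*T_0$ below is known from \cite{BL}.

\begin{lem}\label{lemChart}
There are affine coordinates on $\C^k$ in which
\begin{itemize}
\item[1)] $A$ multiplies distances by $\sqrt d$, and
$\sigma^*T_0=c\,dd^c\|z\|^2$ for a constant $c>0$;
\item[2)] $\sigma$ is injective on $4B$;
\item[3)] $\{0\}\times\sigma(4B)$ is disjoint from $P$.
\end{itemize}
\end{lem}

\begin{proof}
The form $\theta=\sigma^*\omega$ is smooth, $\Lambda$-periodic and semi-positive,
and it is positive at the regular points of $\sigma$. Averaging its coefficients
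therefore gives a constant positive definite form $\Theta$. We have
$\sigma^*T_0=\lim_nd^{-n}(A^n)^*\theta$, and the value of $d^{-n}(A^n)^*\theta$ at
$z$ is $(U^n)^*(\theta_{A^nz})$. The coefficients of $\theta$, composed with
$A^n$, are bounded and converge weakly to their averages, since they are periodic
with a fundamental domain of diameter $O(d^{-n/2})$. Taking the limit along a
sequence for which $U^n\to\mathrm{Id}$, we get $\sigma^*T_0=\Theta$. As
$f_0^*T_0=d\,T_0$, we also have $A^*\Theta=d\,\Theta$. So 1) holds in coordinates
orthonormal for $\Theta$. Moving the origin to a regular point of $\sigma$ and
dilating preserves 1) and gives 2).

Suppose that $f_0^N(\sigma(\xi))=\sigma(z)$ with $z\in4B$. Then $A^N\xi$ is in the
group orbit of $z$, so it is a regular point of $\sigma$. Differentiating
$f_0^N\circ\sigma=\sigma\circ A^N$ at $\xi$ shows that $\sigma(\xi)$ is not
critical for $f_0$. This proves 3).
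\end{proof}

From now on we identify $4B$ with $\sigma(4B)$. On $D\times4B$ we then have
\[
T=c\,dd^cu,\qquad u(\la,z):=\|z\|^2+c^{-1}\big(g(\la,z)-g(0,z)\big),
\]
and $u$ is continuous and plurisubharmonic.

Fix a large integer $n$ and set $\rho=d^{-n/2}$. For $t\in\Lambda$, the map
$z\mapsto A^{-n}(z+t)$ is a similarity of ratio $\rho$. The images of $0$ under
these maps are $4\rho$-separated, by Lemma~\ref{lemChart}. They are also
$R\rho$-dense in $\C^k$, for some $R$ depending only on $\Lambda$. Let
$s_1,\dots,s_m$ be those similarities which send $0$ into $\frac14B$. For large
$n$, the balls of radius $R\rho$ centred at the points $s_j(0)$ cover $\frac18B$,
so that
\begin{equation}\label{count}
m\ge(8R\rho)^{-2k}.
\end{equation}
We also require $\rho<\frac1{16}$. Then $s_j(3B)\subset\frac12B$, and
$f_0^n\circ s_j=\mathrm{id}$ on $3B$.

For small $r>0$, depending on $n$, the implicit function theorem gives maps
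$\phi_{j,\la}:2B\to\frac12B$, holomorphic in $(\la,z)\in D_r\times2B$, with
$\phi_{j,0}=s_j$ and $f_\la^n\circ\phi_{j,\la}=\mathrm{id}$. As $\la\to0$ they tend
to $s_j$ in $C^1(\overline B)$. After decreasing $r$ we therefore have, for
$\la\in D_r$ and $z,z'\in\overline B$,
\begin{gather}
\tfrac\rho2\|z-z'\|\le\|\phi_{j,\la}(z)-\phi_{j,\la}(z')\|\le2\rho\|z-z'\|,
\label{lip}\\
\|\phi_{i,\la}(z)-\phi_{j,\la}(z')\|\ge\rho\quad\text{if }i\ne j,\label{sep}\\
\big|u(\la,z)-\|z\|^2\big|<\tfrac14.\label{pot}
\end{gather}

Let $\Sigma$ be the set of sequences $a=(a_1,a_2,\dots)$ in $\{1,\dots,m\}$, and
let $\tau$ be the shift. Put
$\phi^p_{a,\la}=\phi_{a_1,\la}\circ\dots\circ\phi_{a_p,\la}$. By \eqref{lip}, as
$p\to\infty$ the points $\phi^p_{a,\la}(z)$ converge, uniformly on
$D_r\times\overline B$, to a limit $\gamma_a(\la)$ independent of $z$. The map
$\gamma_a:D_r\to\frac12\overline B$ is holomorphic, and
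\begin{equation}\label{shift}
\gamma_a(\la)=\phi^p_{a,\la}\big(\gamma_{\tau^pa}(\la)\big)\qquad(p\ge1).
\end{equation}
We denote its graph by $\Gamma_a$. The next two propositions are all that we need
to know about these graphs.

\begin{prop}\label{propDim}
Let $\Delta\Subset D_r$ be a disc. If a set $X\subset\Delta\times B$ meets every
$\Gamma_a$, then
\[
\dim_HX\ge\kappa:=\frac{\log m}{\log(2/\rho)}.
\]
\end{prop}

\begin{proof}
Give $\Sigma$ the metric $\delta(a,a')=(\rho/2)^p$, where $p$ is the first index
with $a_p\ne a'_p$. A set of diameter $(\rho/2)^p$ has measure at most
$m^{1-p}=m(\rho/2)^{p\kappa}$ for the uniform Bernoulli measure. Hence
$\dim_H\Sigma\ge\kappa$, by the mass distribution principle.

By \eqref{lip}, \eqref{sep} and \eqref{shift}, we have
$\|\gamma_a(\la)-\gamma_{a'}(\la)\|\ge\delta(a,a')$ for all $\la\in D_r$. By
Cauchy's inequalities, the maps $\gamma_a$ have a common Lipschitz constant $K$ on
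$\Delta$. For each $a$ choose a point $x_a=(\la_a,\gamma_a(\la_a))$ of $X$. Then
\[
\delta(a,a')\le\|\gamma_a(\la_a)-\gamma_{a'}(\la_{a'})\|+K|\la_a-\la_{a'}|
\le(1+K)\|x_a-x_{a'}\|.
\]
Thus $x_a\mapsto a$ is a well-defined Lipschitz map from a subset of $X$ onto
$\Sigma$.
\end{proof}

\begin{prop}\label{propBif}
For every $a\in\Sigma$ we have $\pi(\Gamma_a\cap P)\subset\Bif(F)$.
\end{prop}

\begin{proof}
Suppose that $(\la_1,\gamma_a(\la_1))\in Z:=F^N(C)$. The set
$\pi(\Gamma_a\cap Z)$ is analytic in $D_r$, and it does not contain $0$ by
Lemma~\ref{lemChart}. So it is discrete. Let $\Delta\Subset D_r$ be a disc centred
at $\la_1$, small enough that $\Gamma_a$ misses $Z$ above $\partial\Delta$. It
suffices to prove that $dd^cL(\Delta)>0$ for all such $\Delta$.

The map $(\la,z)\mapsto(\la,\phi^p_{a,\la}(z))$ is an inverse branch of $F^{np}$
on $D_r\times2B$. The preimage $Y$ of $Z$ under this map is therefore a
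hypersurface of $D_r\times2B$ contained in $F^{N+np}(C)$. By \eqref{shift}, it
contains the point $y=(\la_1,\gamma_{\tau^pa}(\la_1))$, which lies in
$\Delta\times\frac12\overline B$. Since $\phi^p_{a,\la}(z)\to\gamma_a(\la)$
uniformly, we can fix $p$ so large that $Y$ misses
$\partial\Delta\times\overline B$.

Now set
\[
W=\Delta\times B,\qquad w=\tfrac12+\tfrac18\big(|\la|^2+\|z\|^2\big),\qquad
v=\max(u,w).
\]
We have $\frac12\le w\le\frac34$ on $\overline W$. By \eqref{pot}, $u<\frac12$ at
$y$, while $u>\frac34$ on $\overline\Delta\times\partial B$. Hence $v=w$ near $y$,
and $v=u$ near $Y\cap\partial W$. It follows that
\[
(dd^cv)^k\wedge[Y]-(dd^cu)^k\wedge[Y]
=dd^c\Big((v-u)\sum_{i=0}^{k-1}(dd^cu)^i\wedge(dd^cv)^{k-1-i}\wedge[Y]\Big)
\]
is, on $W$, the $dd^c$ of a compactly supported current. By Stokes' theorem,
\[
c^{-k}\int_WT^k\wedge[Y]=\int_W(dd^cu)^k\wedge[Y]=\int_W(dd^cv)^k\wedge[Y].
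\]
The last integral is positive, because $v$ is smooth and strictly
plurisubharmonic near the point $y\in Y$. Since $Y\subset F^{N+np}(C)$, inequality
\eqref{forPC} gives $dd^cL(\Delta)>0$.
\end{proof}

\section{The dimension of the bifurcation locus}

We now combine the two preceding sections to obtain a local estimate.

\begin{prop}\label{propLoc}
Let $F:D\times\Pj^k\to D\times\Pj^k$ be a holomorphic family such that $f_0$ is a
Latt\`es example. For every $\varepsilon>0$ there is $r>0$ such that
$\dim_H(\Bif(F)\cap\Delta)\ge2-\varepsilon$ for each disc $\Delta\Subset D_r$ which
meets $\Bif(F)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thMain}]
As in \cite[Theorem 6.3]{BBD}, we first check that $0\in\Bif(F)$. By
Theorem~\ref{thLat}, the function $L$ has a minimum at $0$. If it were harmonic
near $0$, it would be equal to $\frac k2\log d$ there. All nearby maps would then
be Latt\`es examples, contrary to the assumption. Proposition~\ref{propLoc},
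applied to small discs centred at $0$, now gives
$\dim_H\Bif(F)\ge2-\varepsilon$ for every $\varepsilon>0$.
\end{proof}

\begin{rem}
The proof shows that $\Bif(F)$ has dimension $2$ in every neighbourhood of $0$.
It does not recover the intermediate estimate of \cite{BeBi} at a general
Misiurewicz parameter with non-resonant exponents, which Theorem~\ref{thMain} does
not require.
\end{rem}

\begin{proof}[Proof of Proposition~\ref{propLoc}]
By \eqref{count}, we can choose $n$ in Section~\ref{secLam} so large that
$\kappa\ge2k-\varepsilon$. Let $r$ be the corresponding radius, and let
$\Delta\Subset D_r$ be a disc meeting $\Bif(F)$. Put $E=\Bif(F)\cap\Delta$. We
estimate the dimension of $P\cap\pi^{-1}(E)$ from both sides.

\smallskip
\emph{Lower bound.} The function $L$ is not harmonic on $\Delta$. By
Lemma~\ref{lemGraph}, every graph $\Gamma_a$ meets $P$ above $\Delta$. By
Proposition~\ref{propBif}, it does so above $E$. Applying
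Proposition~\ref{propDim} to $X=P\cap(E\times B)$ gives
\[
\dim_H\big(P\cap\pi^{-1}(E)\big)\ge2k-\varepsilon.
\]

\smallskip
\emph{Upper bound and conclusion.} The set $P$ is a countable union of irreducible
hypersurfaces $Z$, none of which is a fibre of $\pi$. The singular points of such
a $Z$, together with the critical points of $\pi$ on its regular part, form a
countable union of complex manifolds of dimension at most $k-1$. Their Hausdorff
dimension is thus at most $2k-2$. Near any other point of $Z$, the function $\pi$
is the first coordinate of a chart of $Z$. This chart sends $Z\cap\pi^{-1}(E)$
into $E\times\C^{k-1}$, a set of dimension $\dim_HE+2k-2$. Countably many such
charts suffice, so
\[
\dim_H\big(P\cap\pi^{-1}(E)\big)\le\dim_HE+2k-2.
\]
The two bounds together give $\dim_HE\ge2-\varepsilon$.
\end{proof}

\end{document}
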